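\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf A short proof of the Faber-Krahn inequality with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be a bounded $C^{2,\alpha}$ domain of $\R^n$, $n\ge1$, and let $v$ be a measurable vector field with $|v|\le\tau$. Hamel, Nadirashvili and Russ proved that, for given $|\Omega|$ and $\tau$, the principal Dirichlet eigenvalue of $-\Delta+v\cdot\nabla$ is smallest exactly when $\Omega$ is a ball and $v$ is the outward radial field of length $\tau$. We show that the classical proof of the Rayleigh-Faber-Krahn inequality gives this theorem, including the case of equality, once a single test function is changed. The equation for the eigenfunction $\varphi$ is multiplied by $\varphi e^{-\tau\rho(\varphi)}$ instead of $\varphi$, where $\rho(t)$ is the radius of a ball with the same measure as $\{\varphi>t\}$.
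\end{abstract}

\section{Introduction and main results}\label{intro}

In what follows, $n\ge1$ and $\mathcal C$ is the family of bounded connected open subsets of $\R^n$ of class $C^{2,\alpha}$ for some $\alpha\in(0,1)$. We write $|A|$ for the Lebesgue measure of a set $A$, $\sigma$ for the $(n-1)$-dimensional Hausdorff measure (the counting measure if $n=1$), and $B_r$ for the open ball of radius $r$ about the origin. We put $\alpha_n=|B_1|$ and $e_r(x)=x/|x|$. Given $\Omega\in\mathcal C$, the ball $\Omega^*=B_R$ is determined by $|\Omega^*|=|\Omega|$.

By the theorem of Faber \cite{Faber} and Krahn \cite{Krahn1,Krahn2}, the first Dirichlet eigenvalue of $-\Delta$ is larger in $\Omega$ than in $\Omega^*$, except when $\Omega$ is itself a ball. The usual proof of the inequality (see \cite{PS,DanersKrahn}) has two steps. Multiplying the equation by the eigenfunction shows that the eigenvalue is a Rayleigh quotient, and Schwarz symmetrization does not increase this quotient.

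We are concerned with the operator $-\Delta+v\cdot\nabla$, where $v\in L^\infty(\Omega,\R^n)$, which in general has no Rayleigh quotient. Its principal eigenvalue $\lambda_1(\Omega,v)$ is the only number $\lambda$ for which the problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}
-\Delta\varphi+v\cdot\nabla\varphi=\lambda\varphi\ \text{ a.e. in }\Omega,\\[3pt]
\varphi>0\text{ in }\Omega,\quad\varphi=0\text{ on }\partial\Omega,\quad\max_{\overline\Omega}\varphi=1
\end{array}\right.
\end{equation}
has a solution $\varphi\in\bigcap_{p<\infty}W^{2,p}(\Omega)\subset C^1(\overline\Omega)$, and this number is positive (see \cite{BNV,GT}). Our aim is a short proof of the following theorem of Hamel, Nadirashvili and Russ \cite[Theorem~1.1]{HNR}, which was announced in \cite{HNRnote}.

\begin{theo}\label{th1}
Let $n\ge1$, $\Omega\in\mathcal C$, $\tau\ge0$, and let $v\in L^\infty(\Omega,\R^n)$ satisfy $|v|\le\tau$ a.e. Then
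\begin{equation}\label{main}
\lambda_1(\Omega,v)\ge\lambda_1(\Omega^*,\tau e_r).
\end{equation}
The two sides are equal if and only if, for some $x_0\in\R^n$, one has $\Omega=x_0+\Omega^*$ and $v=\tau e_r(\cdot-x_0)$ a.e.
\end{theo}

The proof in \cite{HNR} begins by constructing an optimal drift in $\Omega$ and identifying it when $\Omega$ is a ball. The corresponding eigenfunction is approximated by analytic functions, which are rearranged in a new way and compared with a radial eigenfunction by the maximum principle. The case of equality requires uniform estimates for the areas of level surfaces near $\partial\Omega$. This method is extended to general elliptic operators in \cite{HNRannals}, and the theorem is applied to Robin problems in \cite{HR}.

Another route to \eqref{main} goes through Talenti's comparison theorem \cite{Talenti76} in its version with first order terms \cite{Talenti85,ALT}. There one derives an integro-differential inequality on the level sets, solves it by Gronwall's lemma, and compares the result with the solution of a radial boundary value problem. Further arguments are then needed to reach the eigenvalues (see the discussion in \cite{HNRannals}) and the case of equality.

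The proof given here needs none of these steps. It rests on the fact that a Rayleigh quotient is required only for the right-hand side of \eqref{main}. Since
$$-\Delta u+\tau e_r\cdot\nabla u=-e^{\tau|x|}\operatorname{div}\big(e^{-\tau|x|}\nabla u\big),$$
the operator in the ball is self-adjoint in $L^2(\Omega^*,e^{-\tau|x|}dx)$, and Rayleigh's principle reads
\begin{equation}\label{rayleigh}
\lambda_1(\Omega^*,\tau e_r)=\min_{u\in H^1_0(\Omega^*)\setminus\{0\}}
\frac{\int_{\Omega^*}e^{-\tau|x|}|\nabla u|^2dx}{\int_{\Omega^*}e^{-\tau|x|}u^2dx}.
\end{equation}
(The minimum is the principal eigenvalue because a nonnegative minimizer cannot be orthogonal to a positive eigenfunction.) Theorem~\ref{th1} will thus follow from the next statement.

\begin{theo}\label{th2}
Under the assumptions of Theorem~\ref{th1}, the Schwarz symmetrization $\varphi^*$ of the solution $\varphi$ of \eqref{eq} belongs to $H^1_0(\Omega^*)$, and
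\begin{equation}\label{weighted}
\int_{\Omega^*}e^{-\tau|x|}|\nabla\varphi^*|^2dx\le\lambda_1(\Omega,v)\int_{\Omega^*}e^{-\tau|x|}(\varphi^*)^2dx.
\end{equation}
If equality holds, then $\Omega=x_0+\Omega^*$ and $v=\tau e_r(\cdot-x_0)$ a.e., for some $x_0\in\R^n$.
\end{theo}

Let us describe the idea. Let $\rho(t)$ be the radius of a ball with the same measure as $\{\varphi>t\}$. The function $d=\rho\circ\varphi$ plays in $\Omega$ the role of $|x|$ in $\Omega^*$. We multiply \eqref{eq} by $\varphi e^{-\tau d}$ and integrate by parts. The drift costs at most $\tau\varphi e^{-\tau d}|\nabla\varphi|$, while the derivative of the exponential gains the same quantity multiplied by $|\nabla d|$. By the isoperimetric inequality, the mean of $|\nabla d|$ over almost every level surface is at least~$1$. So the gain covers the cost, and what remains is the classical proof with a weight. Equality forces $|\nabla d|=1$ a.e., and then $\Omega$ must contain a ball of radius $R$.

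\begin{rem}
Several ingredients come from earlier work. Lemma~\ref{lem2} below is Krahn's level set estimate, which also underlies \cite{PS,Talenti76,HNR}. The argument showing that the critical set of $\varphi$ is negligible is used in \cite{HNR}. The exponential weight is the integrating factor of the Gronwall argument mentioned above, and radial functions are carried over to the level sets of an eigenfunction in the Bossel-Daners method for Robin problems \cite{Daners}. The closest scheme is that of Crasta and Fragal\`a \cite{CF} for operators of normalized $p$-Laplacian type. They too insert $\varphi^*$ in a weighted Rayleigh quotient which exists only in the ball, after proving a pointwise integro-differential inequality for $\varphi^*$. Lastly, the symmetry of $\varphi$ in the case of equality is an instance of the Brothers-Ziemer theorem \cite{BZ}. We prove it directly, using $\rho\circ\varphi$ in the spirit of Ferone and Volpicelli \cite{FV}, and we do not need the case of equality in the isoperimetric inequality. The contribution of this note is the identity \eqref{identity}, which disposes of the drift in one integration by parts.
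\end{rem}

\noindent{\bf Outline of the paper.} Section~\ref{sec2} contains two elementary lemmata on the level sets of $\varphi$, which are the same as in the case without drift. Theorems~\ref{th2} and~\ref{th1} are proved in Section~\ref{sec3}.

\section{Level sets of the principal eigenfunction}\label{sec2}

From now on $\Omega$, $\tau$ and $v$ are as in Theorem~\ref{th1}, $\lambda=\lambda_1(\Omega,v)$, and $\varphi$ solves \eqref{eq}. Extended by $0$ outside $\Omega$, the function $\varphi$ is Lipschitz in $\R^n$. We use three textbook facts.
\begin{itemize}
\item[(i)] The gradient of a function $f\in W^{1,1}_{\rm loc}$ vanishes a.e. on $\{f=0\}$ \cite[Lemma~7.7]{GT}.
\item[(ii)] {\it Co-area formula} \cite[Section~3.4]{EG}. If $f$ is Lipschitz in an open set $U$ and $g:U\to[0,+\infty]$ is a Borel function, then, with the convention $\infty\cdot0=0$,
$$\int_Ug\,|\nabla f|\,dx=\int_\R\Big(\int_{\{f=t\}}g\,d\sigma\Big)dt.$$
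\item[(iii)] {\it Isoperimetric inequality.} If $U$ is open and bounded and $|U|=|B_r|>0$, then $\sigma(\partial U)\ge n\alpha_nr^{n-1}$. See \cite[Theorem~14.1]{Maggi} together with \cite[Proposition~3.62]{AFP}; the case $n=1$ is obvious.
\end{itemize}

Define $\rho:[0,1]\to[0,R]$ by $\alpha_n\rho(t)^n=|\{\varphi>t\}|$. For $0<t<1$, let $\Sigma_t=\{\varphi=t\}$ and
$$S(t)=n\alpha_n\rho(t)^{n-1},\qquad P(t)=\sigma(\Sigma_t),$$
$$F(t)=\int_{\Sigma_t}|\nabla\varphi|\,d\sigma,\qquad G(t)=\int_{\Sigma_t}\frac{d\sigma}{|\nabla\varphi|},$$
where $1/0=+\infty$. By (ii), the functions $P$, $F$ and $G$ are integrable on $(0,1)$, hence finite a.e.

\begin{lem}\label{lem1}
One has $\nabla\varphi\ne0$ a.e. in $\Omega$. The function $\rho$ is an absolutely continuous decreasing bijection from $[0,1]$ onto $[0,R]$, and $G=S|\rho'|$ a.e.
\end{lem}

\begin{proof}
Almost everywhere on $\{x\in\Omega:\nabla\varphi(x)=0\}$, fact (i) applied to the functions $\partial_i\varphi$ gives $\Delta\varphi=0$, while \eqref{eq} gives $-\Delta\varphi=\lambda\varphi>0$. This set is therefore negligible, and (ii) yields
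\begin{equation}\label{distribution}
|\{x\in\Omega:\varphi(x)\in A\}|=\int_AG(t)\,dt\quad\text{for every Borel set }A\subset[0,1].
\end{equation}
In particular $\alpha_n\rho(t)^n=\int_t^1G$. Thus $\rho$ is continuous, with $\rho(0)=R$ and $\rho(1)=0$. It is strictly decreasing, because the open set $\{s<\varphi<t\}$ is not empty when $0\le s<t\le1$. Since $\rho^n$ is absolutely continuous and is positive on $[0,1)$, the function $\rho$ is absolutely continuous on $[0,t]$ for all $t<1$. Being monotone and continuous, it is so on $[0,1]$. Differentiating $\alpha_n\rho^n$ gives $G=S|\rho'|$ a.e.
\end{proof}

By \eqref{distribution}, a negligible set of levels has a negligible preimage in $\Omega$. Hence, for any absolutely continuous $\theta:[0,1]\to\R$, the function $\theta'(\varphi)$ is defined a.e. in $\Omega$, and the usual chain rule applies to $\theta(\varphi)$ at almost every point of $\Omega$.

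\begin{lem}\label{lem2}
Almost everywhere in $(0,1)$,
\begin{equation}\label{krahn}
0<S\le P\le|\rho'|\,F.
\end{equation}
\end{lem}

\begin{proof}
The boundary of $\{\varphi>t\}$ is contained in $\Sigma_t$, so (iii) gives $0<S\le P$. Then, by the Cauchy-Schwarz inequality, $P^2\le GF=S|\rho'|F\le P|\rho'|F$.
\end{proof}

\section{Proof of the Faber-Krahn inequality with drift}\label{sec3}

We establish \eqref{weighted} in Section~\ref{sec31}. In Section~\ref{sec32} we examine when it is an equality and deduce Theorem~\ref{th1}.

\subsection{Proof of inequality \eqref{weighted}}\label{sec31}

For $t\in[0,1]$, set
$$w(t)=e^{-\tau\rho(t)}\quad\text{and}\quad\theta(t)=t\,w(t).$$

\begin{pro}\label{pro}
One has
\begin{equation}\label{identity}
\begin{split}
\lambda\int_\Omega w(\varphi)\varphi^2dx=\int_0^1wF\,dt&+\tau\int_0^1\theta\,\big(|\rho'|F-P\big)\,dt\\
&+\int_\Omega\theta(\varphi)\big(\tau|\nabla\varphi|+v\cdot\nabla\varphi\big)\,dx,
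\end{split}
\end{equation}
and the last two integrands are nonnegative a.e.
\end{pro}

\begin{proof}
The function $\theta$ is absolutely continuous, $\theta(0)=0$, and $\theta'=w+\tau\theta|\rho'|\ge0$ a.e. For each integer $k\ge1$, the function $\theta_k(t)=\int_0^t\min(\theta',k)$ is Lipschitz, so $\theta_k(\varphi)\in H^1_0(\Omega)$. Integration by parts and (ii) give
$$-\int_\Omega\theta_k(\varphi)\Delta\varphi\,dx=\int_\Omega\theta_k'(\varphi)|\nabla\varphi|^2dx=\int_0^1\min(\theta',k)\,F\,dt.$$
Let $k\to+\infty$, using uniform convergence on the left and monotone convergence on the right. In view of \eqref{eq}, we get
$$\int_\Omega\theta(\varphi)\big(\lambda\varphi-v\cdot\nabla\varphi\big)\,dx=\int_0^1\big(w+\tau\theta|\rho'|\big)F\,dt.$$
This is \eqref{identity}, since $\int_\Omega\theta(\varphi)|\nabla\varphi|\,dx=\int_0^1\theta P\,dt$ by (ii). The signs follow from \eqref{krahn} and $|v|\le\tau$.
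\end{proof}

\begin{proof}[Proof of \eqref{weighted}]
The Schwarz symmetrization of $\varphi$ is $\varphi^*(x)=\rho^{-1}(|x|)$. It is equimeasurable with $\varphi$, and $w(\varphi^*(x))=e^{-\tau|x|}$. Since $F\le\|\nabla\varphi\|_\infty P$, inequality \eqref{krahn} shows that $|\rho'|\ge1/\|\nabla\varphi\|_\infty$ a.e. Hence $\rho^{-1}$ and $\varphi^*$ are Lipschitz. As $\varphi^*=0$ on $\partial\Omega^*$, we have $\varphi^*\in H^1_0(\Omega^*)$.

The level set $\{\varphi^*=t\}$ is a sphere of area $S(t)$, on which $|\nabla\varphi^*|=1/|\rho'(t)|$ for a.e.~$t$. Using in turn (ii), \eqref{krahn}, Proposition~\ref{pro} and equimeasurability, we obtain
\begin{equation}\label{chain}
\begin{split}
\int_{\Omega^*}e^{-\tau|x|}|\nabla\varphi^*|^2dx&=\int_0^1\frac{wS}{|\rho'|}\,dt\ \le\ \int_0^1wF\,dt\\
&\le\lambda\int_\Omega w(\varphi)\varphi^2dx=\lambda\int_{\Omega^*}e^{-\tau|x|}(\varphi^*)^2dx,
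\end{split}
\end{equation}
which is \eqref{weighted}.
\end{proof}

\subsection{The case of equality}\label{sec32}

\begin{proof}[End of the proof of Theorem~\ref{th2}]
Suppose that both inequalities in \eqref{chain} are equalities. The first one, together with \eqref{krahn}, gives $S=P=|\rho'|F$ a.e. The second one, together with Proposition~\ref{pro} and the positivity of $\theta(\varphi)$ in $\Omega$, gives
\begin{equation}\label{aligned}
v\cdot\nabla\varphi=-\tau|\nabla\varphi|\quad\text{a.e. in }\Omega.
\end{equation}
By (ii) and Lemma~\ref{lem1},
$$\int_\Omega\big(|\rho'(\varphi)|\,|\nabla\varphi|-1\big)^2dx=\int_0^1|\rho'|\,\big(|\rho'|F-2P+S\big)\,dt=0.$$
Thus $|\rho'(\varphi)|\,|\nabla\varphi|=1$ a.e. in $\Omega$. The functions $\delta_k(x)=\int_0^{\varphi(x)}\min(|\rho'|,k)$ are Lipschitz in $\R^n$ and vanish outside $\Omega$, so they satisfy $|\nabla\delta_k|\le1$ a.e. in $\R^n$. They are therefore $1$-Lipschitz, and so is their pointwise limit
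$$\delta=R-\rho\circ\varphi.$$

Choose $x_0$ with $\varphi(x_0)=1$. Then $\delta(x_0)=R$, whence
\begin{equation}\label{cone}
\delta(x)\ge R-|x-x_0|\quad\text{for all }x\in\R^n.
\end{equation}
Since $\delta=0$ outside $\Omega$, the ball $x_0+B_R$ is contained in $\Omega$. An open set which strictly contains an open ball has larger measure, so $\Omega=x_0+B_R$.

Now $\delta$ is $1$-Lipschitz and vanishes on the boundary of this ball, so \eqref{cone} is an equality in $\Omega$. This means that $\varphi(x)=\rho^{-1}(|x-x_0|)$, and consequently $\nabla\varphi=-|\nabla\varphi|\,e_r(\cdot-x_0)$ in $\Omega\setminus\{x_0\}$. As $\nabla\varphi\ne0$ a.e., \eqref{aligned} becomes $v\cdot e_r(\cdot-x_0)=\tau$ a.e. Since $|v|\le\tau$, we conclude that $v=\tau e_r(\cdot-x_0)$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Taking $u=\varphi^*$ in \eqref{rayleigh} and using \eqref{weighted} gives \eqref{main}. If \eqref{main} is an equality, then so is \eqref{weighted}, and Theorem~\ref{th2} identifies $\Omega$ and $v$. Conversely, translating the pair $(\Omega^*,\tau e_r)$ does not change its principal eigenvalue.
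\end{proof}

\begin{thebibliography}{99}

\bibitem{ALT} A. Alvino, P.-L. Lions and G. Trombetti, Comparison results for elliptic and parabolic equations via Schwarz symmetrization, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 7} (1990), 37--65.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, {\it Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BNV} H. Berestycki, L. Nirenberg and S.R.S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, {\it Comm. Pure Appl. Math.} {\bf 47} (1994), 47--92.

\bibitem{BZ} J.E. Brothers and W.P. Ziemer, Minimal rearrangements of Sobolev functions, {\it J. Reine Angew. Math.} {\bf 384} (1988), 153--179.

\bibitem{CF} G. Crasta and I. Fragal\`a, Faber--Krahn inequality for homogeneous normalized $p$-Laplacian type operators, arXiv:2610.23593 (2026).

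\bibitem{Daners} D. Daners, A Faber-Krahn inequality for Robin problems in any space dimension, {\it Math. Ann.} {\bf 335} (2006), 767--785.

\bibitem{DanersKrahn} D. Daners, Krahn's proof of the Rayleigh conjecture revisited, {\it Arch. Math.} {\bf 96} (2011), 187--199.

\bibitem{EG} L.C. Evans and R.F. Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Faber} G. Faber, Beweis, dass unter allen homogenen Membranen von gleicher Fl\"ache und gleicher Spannung die kreisf\"ormige den tiefsten Grundton gibt, {\it Sitzungsber. Bayer. Akad. Wiss., Math.-Phys. Kl.} (1923), 169--172.

\bibitem{FV} A. Ferone and R. Volpicelli, Minimal rearrangements of Sobolev functions: a new proof, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 20} (2003), 333--339.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

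\bibitem{HNRnote} F. Hamel, N. Nadirashvili and E. Russ, An isoperimetric inequality for the principal eigenvalue of the Laplacian with drift, {\it C. R. Acad. Sci. Paris, Ser. I} {\bf 340} (2005), 347--352.

\bibitem{HNR} F. Hamel, N. Nadirashvili and E. Russ, A Faber-Krahn inequality with drift, arXiv:math/0607585 (2006).

\bibitem{HNRannals} F. Hamel, N. Nadirashvili and E. Russ, Rearrangement inequalities and applications to isoperimetric problems for eigenvalues, {\it Ann. of Math.} {\bf 174} (2011), 647--755; arXiv:math/0608136.

\bibitem{HR} F. Hamel and E. Russ, A Faber-Krahn inequality for the Laplacian with drift under Robin boundary condition, arXiv:2405.12148 (2024).

\bibitem{Krahn1} E. Krahn, \"Uber eine von Rayleigh formulierte Minimaleigenschaft des Kreises, {\it Math. Ann.} {\bf 94} (1925), 97--100.

\bibitem{Krahn2} E. Krahn, \"Uber Minimaleigenschaften der Kugel in drei und mehr Dimensionen, {\it Acta Comm. Univ. Tartu (Dorpat)} {\bf A9} (1926), 1--44.

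\bibitem{Maggi} F. Maggi, {\it Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, {\it Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{Talenti76} G. Talenti, Elliptic equations and rearrangements, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 3} (1976), 697--718.

\bibitem{Talenti85} G. Talenti, Linear elliptic p.d.e.'s: level sets, rearrangements and a priori estimates of solutions, {\it Boll. Un. Mat. Ital. B (6)} {\bf 4} (1985), 917--949.

\end{thebibliography}

\end{document}
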